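\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Incompressible fluids in a moving thin domain]{Euler and Navier--Stokes equations in a moving thin domain: regularity and thin-film limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study incompressible flow in the $\ep$-neighborhood of a closed surface that moves in $\mathbb{R}^3$ in a prescribed way.
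Miura obtained the Euler and Navier--Stokes equations on the moving surface from this problem by a formal expansion and left the justification open.
We justify both limits on an arbitrary finite time interval and for data of arbitrary size.
For a viscous fluid under perfect slip, Leray--Hopf solutions with bounded mean energy are strong after a time of order $\ep^2$ and converge to the surface flow.
The error is of order $\ep$ for finite-energy surface flows and of order $\ep^2$ for smooth ones, apart from the initial error.
For an ideal fluid with data bounded in the mean $H^3$-norm, the classical solution exists on the whole interval when $\ep$ is small and satisfies an error estimate of order $\ep$.
The proofs combine averaging in the thin direction with an extension of surface velocities that is exactly solenoidal, satisfies both boundary conditions, and loses no derivatives.
\end{abstract}

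\maketitle

\section{Introduction}
\subsection{Problem and main results}
Fix $T\in(0,\infty)$ and let $\G(t)$, $t\in[0,T]$, be a smooth family of closed connected surfaces embedded in $\mathbb{R}^3$, all of the same area.
Write $d(x,t)$ for the signed distance from $\G(t)$ and put
\[
n:=\nabla d,\quad V:=-\partial_td,\quad P:=I-n\otimes n,\quad \Omega_\ep(t):=\{x\in\mathbb{R}^3\mid |d(x,t)|<\ep\}.
\]
Thus $n$ and $V$ extend the unit normal and the normal velocity of $\G(t)$.
For $\nu\geq0$ we consider
\begin{equation}\label{E:Bulk}
\left\{\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0,\quad \dv u=0&&\text{in }\Omega_\ep(t),\\
&u\cdot n=V,\quad \nu PD(u)n=0&&\text{on }\partial\Omega_\ep(t),\\
&u|_{t=0}=u_0&&\text{in }\Omega_\ep(0),
\end{aligned}\right.
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u=(\partial_iu_j)_{i,j}$.
This is the Euler system if $\nu=0$ and the Navier--Stokes system with perfect slip if $\nu>0$.

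Expanding $u$ and $p$ in powers of $d$, Miura \cite{Miu18} arrived at the limit problem
\begin{equation}\label{E:Lim}
\left\{\begin{aligned}
&P\partial^\bullet v-2\nu P\dv_\G D_\G(v)+\nabla_\G q=0&&\text{on }\G(t),\\
&\dv_\G v=0,\quad v\cdot n=V&&\text{on }\G(t),\\
&v|_{t=0}=v_0&&\text{on }\G(0).
\end{aligned}\right.
\end{equation}
Here $\nabla_\G=P\nabla$ and $\dv_\G v=\operatorname{tr}\nabla_\G v$, the matrix $D_\G(v)$ is the symmetric part of $(\nabla_\G v)P$, and $\partial^\bullet=\partial_t+v\cdot\nabla$ is the material derivative.
His derivation is formal.
The problem of justifying it is raised in \cite[Section~1]{Miu18} and is recorded as unsolved in \cite[Section~1.3]{Miu26}.

We solve this problem for both systems.
For $\nu>0$ we prove the regularity of large solutions up to time $T$ (Theorem~\ref{T:Reg}) and the convergence of Leray--Hopf solutions, with rates (Theorem~\ref{T:NS}).
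For $\nu=0$ we prove that classical solutions exist up to time $T$ and converge.
We also show that $\ep$ and $\nu$ may tend to zero together, with no relation between them (Theorem~\ref{T:Eu}).

\subsection{Idea of the proof}
Our starting point is the idea of \cite{MiuII}, which treats a stationary surface.
A function on a curved thin domain is split into its average in the thin direction, which obeys two-dimensional product estimates, and a residual part, which gains a power of $\ep$.
We use this idea mainly through the inequality
\begin{equation}\label{E:Key}
|\varphi|_4^2\leq c\bigl(\|\varphi\|_0+\ep\|\varphi\|_1\bigr)\|\varphi\|_1
\end{equation}
for the $L^4$-, $L^2$-, and $H^1$-norms normalized by the thickness.
It closes the $H^1$-estimate for $\nu>0$ and the $H^3$-estimate for $\nu=0$.

To handle the motion of the domain we construct an extension $\E v$ of a surface velocity $v$.
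It satisfies the divergence-free condition and both boundary conditions of \eqref{E:Bulk} exactly, and its value at a point involves no derivative of $v$.
The flow of one such extension transports the solenoidal spaces, which gives a linear theory uniform in $\ep$.
The extension of a solution to \eqref{E:Lim} solves \eqref{E:Bulk} up to an error of order $\ep$ that is controlled by the energy of $v$ alone.
It can therefore play the role of the strong solution in a weak-strong stability argument.

For $\nu=0$ the tangential vorticity need not be small, and we have to exclude nonlinear vortex stretching.
The function $\phi=u\cdot n-V$ is the material derivative of $d$ and vanishes on both walls, so its gradient is small.
By Ertel's identity \cite{Ert}, the normal vorticity is then almost transported.
It controls the tangential derivatives of $u$ as in two dimensions.
Once these are bounded, the equation for the full vorticity is effectively linear.

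\subsection{Literature overview}
The theory of large strong solutions in flat thin domains goes back to Raugel and Sell \cite{RS} and Temam and Ziane \cite{TZ96}.
Slip conditions on nonflat walls were treated in \cite{Ho,IRS}, and the spherical shell in \cite{TZ97}.
For a general stationary closed surface, Miura \cite{MiuI,MiuII,MiuIII} obtained uniform Stokes estimates, global strong solutions, and their thin-film limit.
These papers allow variable thickness and friction, under assumptions on the friction or on the Killing fields of the surface.
For the stationary spherical shell he later compared Leray--Hopf solutions with an extension of a weak solution on the sphere \cite{Miu25}.
We follow that strategy in Theorem~\ref{T:NS}(b); a related argument in flat geometry is in \cite{BLNNT}.

Marsden, Ratiu, and Raugel proved long-time existence for the Euler equations, and comparison with a two-dimensional flow, in a thin spherical shell \cite{MRR95} and in a thin box \cite{MRR00}.
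We know of no such result for a general closed surface, even a stationary one.

The system \eqref{E:Lim} has also been obtained from balance laws \cite{JOR} and from a variational principle \cite{KLG}, and the derivations are compared in \cite{BRS}.
For $\nu>0$ its weak well-posedness is due to Olshanskii, Reusken, and Zhiliakov \cite{ORZ}.
Rigorous thin-film limits around moving surfaces are available for the heat equation \cite{Miu17} and the parabolic $p$-Laplace equation \cite{Miu26}, both of which are scalar.

\subsection{Organization of this paper}
Section~\ref{S:Main} states the theorems and Section~\ref{S:Pre} collects geometric formulas.
The uniform inequalities and the extension are in Section~\ref{S:Tool}, and the linear theory is in Section~\ref{S:St}.
Section~\ref{S:Cons} relates the bulk equations to the surface equations.
The viscous theorems are proved in Section~\ref{S:NS} and the inviscid theorem in Section~\ref{S:Eu}.
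Appendix~\ref{S:App} contains the proofs of two auxiliary lemmas.

\section{Main results}\label{S:Main}
Throughout, $\ep\in(0,\ep_0]$, where $\ep_0\leq1$ depends only on the moving surface and is fixed in Section~\ref{S:Pre}.
We often suppress $t$.
Integrals over $\Omega_\ep$ are divided by the thickness:
\[
(\varphi,\psi):=\frac1{2\ep}\int_{\Omega_\ep}\varphi\cdot\psi\,dx,\qquad
\|\varphi\|_k:=\frac{\|\varphi\|_{H^k(\Omega_\ep)}}{(2\ep)^{1/2}},\qquad
|\varphi|_p:=\frac{\|\varphi\|_{L^p(\Omega_\ep)}}{(2\ep)^{1/p}}.
\]
The inner product of $L^2(\G)$ is $(\cdot,\cdot)_\G$.
The average of a function $\varphi$ on $\Omega_\ep$ and the constant extension of a function $\eta$ on $\G$ are
\[
M\varphi(y):=\frac1{2\ep}\int_{-\ep}^\ep\varphi(y+rn(y))\,dr,\qquad \bar\eta(y+rn(y)):=\eta(y),\qquad y\in\G.
\]
Spaces such as $L^2(0,T;H^1)$ on moving sets are defined by pulling back with a smooth family of diffeomorphisms, and $C_w$ means weak continuity.

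A field $u\in L^2(\Omega_\ep)^3$ is \emph{admissible} if $\dv u=0$ and $u\cdot n=V$ on $\partial\Omega_\ep$.
The space defined by these conditions with $0$ in place of $V$ is $\cH=\cH(t)$.
We put $\cV:=\cH\cap H^1(\Omega_\ep)^3$ and write $\PP$ for the orthogonal projection onto $\cH$.
A field $v\in L^2(\G)^3$ is \emph{admissible} if $\dv_\G v=0$ and $v\cdot n=V$.
It is \emph{solenoidal} if $\dv_\G v=0$ and $v\cdot n=0$.

Let $\mathcal{C}(s,t)$ be the class of fields $\varphi\in C([s,t];H^1)$ on the moving domain with $\partial_t\varphi\in L^2(s,t;L^2)$.
The residual of a field $U$ is the functional
\[
\cR_U(\varphi):=(\partial_tU+(U\cdot\nabla)U,\varphi)+2\nu(D(U),D(\varphi)),\qquad\varphi\in\cV.
\]

\begin{definition}\label{D:Sol}
A \emph{Leray--Hopf solution} to \eqref{E:Bulk} is a field $u\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$, admissible at all times and with $u(0)=u_0$, that has the following two properties.
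First,
\begin{equation}\label{E:Weak}
\bigl[(u,\varphi)\bigr]_s^t=\int_s^t\bigl\{(u,\partial_t\varphi+(u\cdot\nabla)\varphi)-2\nu(D(u),D(\varphi))\bigr\}\,d\tau
\end{equation}
for all $s<t$ and all $\varphi\in\mathcal{C}(s,t)$ with values in $\cV$.
Second, for some smooth admissible field $U$ the difference $z=u-U$ satisfies
\begin{equation}\label{E:Rel}
\Bigl[\frac12\|z\|_0^2\Bigr]_s^t+2\nu\int_s^t\|D(z)\|_0^2\,d\tau\leq-\int_s^t\bigl\{((z\cdot\nabla)U,z)+\cR_U(z)\bigr\}\,d\tau
\end{equation}
for $s=0$ and for a.a.\ $s>0$, and all $t\in[s,T]$.

A \emph{strong solution} on $[s,t]$ is a field in $\mathcal{C}(s,t)\cap L^2(s,t;H^2)$ that satisfies the equations and the boundary conditions almost everywhere.

A \emph{weak solution} to \eqref{E:Lim} is a field $v\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$, admissible at all times and with $v(0)=v_0$, such that
\begin{equation}\label{E:WeakLim}
\bigl[(v,\xi)_\G\bigr]_0^t=\int_0^t\bigl\{(v,\partial^\bullet\xi)_\G-2\nu(D_\G(v),D_\G(\xi))_\G\bigr\}\,d\tau
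\end{equation}
for all $t$ and all smooth time-dependent solenoidal fields $\xi$.
\end{definition}

Inequality \eqref{E:Rel} is the usual energy inequality for inhomogeneous boundary data.
It does not depend on the choice of $U$ (Lemma~\ref{L:Rel}), and strong solutions satisfy it with equality.

\begin{theorem}\label{T:Reg}
Let $\nu>0$ and $R\geq1$.
There are constants $\delta_R,C_R>0$ such that the following holds for all $\ep\leq\delta_R$ and all admissible $u_0$ with $\|u_0\|_0\leq R$.
\begin{itemize}
\item[(a)] If $\|u_0\|_1\leq\delta_R\ep^{-1}$, then \eqref{E:Bulk} has a strong solution $u$ on $[0,T]$. It is the only Leray--Hopf solution, and
\begin{equation}\label{E:Strong}
\sup_{[0,T]}\|u\|_1^2+\int_0^T\bigl(\|u\|_2^2+\|\partial_tu\|_0^2\bigr)\,dt\leq C_R(1+\|u_0\|_1^2).
\end{equation}
\item[(b)] With no condition on $\nabla u_0$, every Leray--Hopf solution is strong on $[C_R\ep^2,T]$.
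\end{itemize}
\end{theorem}

In the next theorem $\E$ is the extension of Lemma~\ref{L:Ext}.
It satisfies $|\E v-\bar v|\leq c\ep(1+|\bar v|)$ pointwise.

\begin{theorem}\label{T:NS}
Let $\nu>0$ and let $v_0\in L^2(\G(0))^3$ be admissible.
Then \eqref{E:Lim} has a unique weak solution $v$, and any Leray--Hopf solutions $u^\ep$ to \eqref{E:Bulk} with data $u_0^\ep$ have the following properties.
\begin{itemize}
\item[(a)] Suppose that $\|u_0^\ep\|_0$ is bounded and $Mu_0^\ep\to v_0$ weakly in $L^2(\G(0))^3$ as $\ep\to0$. Then $Mu^\ep\to v$ weakly in $L^2(0,T;H^1)$ and $\int_0^T\|u^\ep-\bar v\|_0^2\,dt\to0$.
\item[(b)] If $\|v_0\|_{L^2(\G(0))}\leq R$, then for all $\ep\in(0,\ep_0]$
\begin{equation}\label{E:Rate}
\sup_{[0,T]}\|u^\ep-\E v\|_0^2+\int_0^T\|u^\ep-\E v\|_1^2\,dt\leq C_R\bigl(\|u_0^\ep-\E v_0\|_0^2+\ep^2\bigr).
\end{equation}
The same bound holds for $\sup_{[0,T]}\|Mu^\ep-v\|_{L^2(\G)}^2+\int_0^T\|Mu^\ep-v\|_{H^1(\G)}^2\,dt$.
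\item[(c)] If $v$ is smooth on $[0,T]$, then both bounds in \textup{(b)} hold with $\ep^4$ in place of $\ep^2$ and with a constant depending on $v$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T:Eu}
Let $R\geq1$.
There are constants $\delta_R,C_R>0$, depending only on $R$ and the moving surface, with the following properties.
\begin{itemize}
\item[(a)] Let $\nu=0$, $\ep\leq\delta_R$, and let $u_0$ be admissible with $\|u_0\|_3\leq R$. Then \eqref{E:Bulk} has a unique solution $u\in C([0,T];H^3)$, and $\|u\|_3+\|\partial_tu\|_0\leq C_R$.
\item[(b)] Let $\nu=0$ and let $v_0$ be admissible with $\|v_0\|_{H^3(\G(0))}\leq R$. Then \eqref{E:Lim} has a unique solution $v\in L^\infty(0,T;H^3)$ with $\partial^\bullet v\in L^\infty(0,T;L^2)$.
\item[(c)] Let $v$ be as in \textup{(b)}. For all $\ep\in(0,\ep_0]$ and $\nu\geq0$, every Leray--Hopf solution $u$ to \eqref{E:Bulk}, in particular the solution in \textup{(a)}, satisfies
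\begin{equation}\label{E:RateEu}
\sup_{[0,T]}\|u-\bar v\|_0\leq C_R\bigl(\|u_0-\bar v_0\|_0+\ep+\nu\bigr).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{T:Reg}(a) allows $\|u_0\|_{H^1(\Omega_\ep)}$ of order $\ep^{-1/2}$, the power found in \cite{MiuII} for a stationary surface.
No condition on Killing fields or on the speed of the surface is imposed.
In Theorem~\ref{T:Eu}(a) the shear $(n\cdot\nabla)u_0$ need not be small.
If in addition $\|u_0-\bar v_0\|_0\to0$, then interpolation gives $Mu\to v$ in $H^s(\G)$ for all $s<3$, hence in $C^1(\G)$, uniformly in time.
All constants depend on $T$, and those of Theorems~\ref{T:Reg} and~\ref{T:NS} also depend on $\nu$.
\end{remark}

\section{Preliminaries}\label{S:Pre}
The letter $c$ denotes constants that depend only on the moving surface and, where $\nu>0$ is fixed, on $\nu$.
Constants $C_R$ may also depend on $R$.
None of them depends on $\ep$ or $t$.

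\subsection{Moving surface}
Let $W:=-\nabla_\G n$ and $H:=\operatorname{tr}W$, and let $K$ be the Gaussian curvature.
A field $v$ with $v\cdot n=V$ is admissible exactly when $\dv_\G(Pv)=HV$.
Since the area is constant, $\int_\G HV=0$.
We may thus solve $\Delta_\G\chi=HV$ and obtain a smooth admissible field
\[
v_*:=\nabla_\G\chi+Vn.
\]
Every $a\in H^k(\G)^3$ has an $L^2$-orthogonal decomposition
\begin{equation}\label{E:Helm}
a=\xi+\nabla_\G\eta+\mu n,\qquad\xi\text{ solenoidal}.
\end{equation}
The three parts are bounded in $H^k(\G)$ by $c\|a\|_{H^k(\G)}$, and they are smooth in space and time if $a$ is.

We use the following classical inequalities, in which $\xi$ is solenoidal and $a$ is tangential:
\begin{gather}
\|\eta\|_{L^4(\G)}^2\leq c\|\eta\|_{L^2(\G)}\|\eta\|_{H^1(\G)},\qquad
\|\xi\|_{H^1(\G)}\leq c\bigl(\|D_\G(\xi)\|_{L^2(\G)}+\|\xi\|_{L^2(\G)}\bigr),\label{E:LadyG}\\
\begin{aligned}
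\|a\|_{W^{1,\infty}(\G)}\leq{}&c\bigl(\|a\|_{L^2(\G)}+\|\dv_\G a\|_{W^{1,4}(\G)}\bigr)\\
&+c\bigl(1+\|\curl_\G a\|_{L^\infty(\G)}\bigr)\log\bigl(2+\|\curl_\G a\|_{W^{1,4}(\G)}\bigr).
\end{aligned}\label{E:Log}
\end{gather}
Here $\curl_\G a:=n\cdot(\nabla_\G\times a)$.
Inequality \eqref{E:Log} follows from the Hodge decomposition, the embedding $W^{1,4}(\G)\subset C^{1/2}(\G)$, and the logarithmic estimate
\[
\|Sg\|_{L^\infty}\leq c(1+\|g\|_{L^\infty})\log(2+\|g\|_{C^{1/2}})
\]
for classical pseudodifferential operators $S$ of order zero; see \cite[Chapters~13 and~17]{Tay}.
The constants are uniform in $t$ because the surfaces form a compact smooth family.

\subsection{Moving thin domain}
Fix $\ep_0\leq1$ so that $\ep_0|W|\leq1/2$ and $x=y+rn(y)$, $|r|\leq\ep_0$, are smooth coordinates for all $t$.
The functions $n$, $V$, and $P$ do not depend on $r$, and we extend $W$, $H$, and $K$ in the same way.
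Then
\[
(\varphi,\psi)=\int_\G M(J\varphi\cdot\psi),\qquad J:=\det(I-rW)=1-rH+r^2K.
\]
We introduce the derivatives
\[
\partial_n:=n\cdot\nabla,\qquad Z=(Z_1,Z_2,Z_3):=P\nabla,\qquad Z_0:=\partial_t+V\partial_n.
\]
Since $Z_id=0$ for $i=0,\dots,3$, these four fields are tangent to the moving walls and to the moving surface.
On the surface, $Z=\nabla_\G$ and $\partial^\bullet=Z_0+v\cdot\nabla_\G$.
For any field $u$,
\begin{gather}
\partial_t+u\cdot\nabla=Z_0+u\cdot Z+(u\cdot n-V)\partial_n,\label{E:Mat}\\
\dv u=n\cdot\partial_nu+Z\cdot u,\qquad\curl u=n\times\partial_nu+Z\times u.\label{E:Split}
\end{gather}
The chain rule and the identity $Z_0n=-\nabla_\G V$ on $\G$ give
\begin{gather}
\nabla\bar\eta=(I-dW)^{-1}\overline{\nabla_\G\eta},\qquad Z_0\bar\eta=\overline{Z_0\eta}+d\,\overline{\nabla_\G V}\cdot\nabla\bar\eta,\label{E:Bar}\\
\nabla_\G M\varphi=M(Z\varphi)-WM(dZ\varphi),\qquad Z_0M\varphi=M(Z_0\varphi)-\nabla_\G V\cdot M(dZ\varphi).\label{E:AveD}
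\end{gather}
In particular,
\begin{equation}\label{E:AveB}
\|M\varphi\|_{W^{k,p}(\G)}\leq c\sum_{l\leq k}|Z^l\varphi|_p,\qquad\|\bar\eta\|_k\leq c\|\eta\|_{H^k(\G)}.
\end{equation}
By \eqref{E:Bar}, the last two parts of \eqref{E:Helm} are close to a bulk gradient:
\begin{equation}\label{E:Grad}
\nabla(\bar\eta+d\bar\mu)=\overline{\nabla_\G\eta+\mu n}+d(I-dW)^{-1}\,\overline{W\nabla_\G\eta+\nabla_\G\mu}.
\end{equation}
Finally, write a field as $u=(I-rW)\alpha(y,r)+\psi(y,r)n$ with $\alpha$ tangential.
Then $u\cdot\nabla=\alpha\cdot\nabla_\G+\psi\partial_r$, and
\begin{equation}\label{E:Coord}
\begin{aligned}
J\dv u&=\dv_\G(J\alpha)+\partial_r(J\psi),\\
2PD(u)n&=(I-rW)\partial_r\alpha+(I-rW)^{-1}\nabla_\G\psi.
\end{aligned}
\end{equation}
The second formula comes from $2PD(u)n=P\partial_nu+Z\psi-(\nabla n)u$ and $(\nabla n)u=-W\alpha$.

\section{Fundamental tools for analysis}\label{S:Tool}
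\subsection{Average operator and Sobolev inequalities}
The next lemma is a version of the estimates in \cite[Sections~4 and~6]{MiuII}.

\begin{lemma}\label{L:Ave}
For functions $\varphi$ on $\Omega_\ep$ and $\eta$ on $\G$ we have \eqref{E:Key} and
\begin{gather}
\|\varphi-\overline{M\varphi}\|_0\leq c\ep\|\partial_n\varphi\|_0,\label{E:Po}\\
\|\bar\eta\varphi\|_0^2\leq c\|\eta\|_{L^4(\G)}^2\|\varphi\|_0\|\varphi\|_1,\label{E:Prod}\\
|\varphi|_\infty\leq c\|\varphi\|_0^{1/4}\|\varphi\|_2^{3/4},\qquad|\varphi-\overline{M\varphi}|_\infty\leq c\ep^{1/4}\|\varphi\|_2.\label{E:Agmon}
\end{gather}
If $\varphi=0$ on $\partial\Omega_\ep$, then
\begin{equation}\label{E:Zero}
\|\varphi\|_0\leq c\ep\|\varphi\|_1,\qquad\|\varphi\|_1\leq c\ep\|\varphi\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi_r(y):=\varphi(y+rn(y))$.
Integration along normal segments gives
\[
\sup_{|r|\leq\ep}\|\varphi_r-M\varphi\|_{L^2(\G)}\leq c\ep\|\partial_n\varphi\|_0.
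\]
This implies \eqref{E:Po} and $\sup_r\|\varphi_r\|_{L^2(\G)}\leq c(\|\varphi\|_0+\ep\|\varphi\|_1)$.
By \eqref{E:LadyG},
\[
\int_\G|\varphi_r|^4\leq c\|\varphi_r\|_{L^2}^2\|\varphi_r\|_{H^1}^2,\qquad
\int_\G|\eta\varphi_r|^2\leq c\|\eta\|_{L^4}^2\|\varphi_r\|_{L^2}\|\varphi_r\|_{H^1}.
\]
Averaging in $r$ yields \eqref{E:Key} and \eqref{E:Prod}.

The function $(y,s)\mapsto\varphi_{\ep s}(y)$ on $\G\times(-1,1)$ has $H^k$-norm at most $c\|\varphi\|_k$.
Agmon's inequality on this manifold gives the first part of \eqref{E:Agmon}.
The second part follows from the first, \eqref{E:AveB}, and \eqref{E:Po}.

The first part of \eqref{E:Zero} is Poincar\'e's inequality on normal segments.
It applies also to $Z\varphi$, which vanishes on the walls.
Since $M\partial_n\varphi=0$, \eqref{E:Po} bounds $\partial_n\varphi$ and completes the proof.
\end{proof}

\subsection{Consequences of the boundary conditions}
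As in \cite{Ho,MiuI}, the constants below are uniform because the boundary integrals over the two walls nearly cancel.

\begin{lemma}\label{L:DC}
Suppose that $w\cdot n=0$ on $\partial\Omega_\ep$ and $k\in\{1,2,3\}$, or that $w\times n=0$ on $\partial\Omega_\ep$ and $k=1$.
If $w\in H^k(\Omega_\ep)^3$, then
\begin{equation}\label{E:DC}
\|w\|_k\leq c\bigl(\|\curl w\|_{k-1}+\|\dv w\|_{k-1}+\|w\|_0\bigr).
\end{equation}
Moreover,
\begin{equation}\label{E:Korn}
\|w\|_1\leq c\bigl(\|D(w)\|_0+\|w\|_0\bigr),\qquad w\in\cV.
\end{equation}
\end{lemma}

\begin{proof}
For smooth $w$ we have
\[
S:=\sum_{i,j}\partial_iw_j\,\partial_jw_i-(\dv w)^2=\dv\bigl\{(w\cdot\nabla)w-(\dv w)w\bigr\}.
\]
On the walls, the product of $n$ with the field in braces is a quadratic form $Q(w)$.
Namely, $Q(w)=-w\cdot(\nabla n)w$ if $w\cdot n=0$, and $Q(w)=-|w|^2\dv n$ if $w\times n=0$.
The form is the same on both walls, so
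\[
\frac1{2\ep}\Bigl|\int_{\Omega_\ep}S\,dx\Bigr|=\frac1{2\ep}\Bigl|\int_{\Omega_\ep}\dv\bigl(Q(w)n\bigr)\,dx\Bigr|\leq c\|w\|_0\|w\|_1.
\]
This extends to $H^1$ by density.
Since
\[
|\nabla w|^2=|\curl w|^2+(\dv w)^2+S=2|D(w)|^2-(\dv w)^2-S,
\]
we obtain \eqref{E:Korn}, and \eqref{E:DC} for $k=1$.

Let $k\geq2$.
For $i=1,2,3$ the field $Z_iw+(w\cdot Z_in)n$ has normal component $Z_i(w\cdot n)$, which is zero on the walls.
The estimate of order $k-1$ for this field gives
\[
\|Z_iw\|_{k-1}\leq c\bigl(\|\curl w\|_{k-1}+\|\dv w\|_{k-1}+\|w\|_{k-1}\bigr).
\]
By \eqref{E:Split}, $\partial_nw$ obeys the same bound.
Induction finishes the proof.
\end{proof}

\subsection{Exact extension of surface velocities}

\begin{lemma}\label{L:Ext}
There are a matrix field $\mathsf{A}$ and a vector field $\mathsf{a}$ with the following properties.
They are smooth in $(x,t,\ep)$ for $|d|,|\ep|\leq\ep_0$, even in $\ep$, and zero where $d=\ep=0$.
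For every admissible $v$, the field
\begin{equation}\label{E:Ext}
U=\E v:=\bar v+\mathsf{A}\bar v+\mathsf{a}
\end{equation}
is admissible on $\Omega_\ep$.
If $v\in H^1(\G)^3$, then
\begin{equation}\label{E:Shear}
2PD(U)n=Z(U\cdot n-V)\quad\text{in }\Omega_\ep.
\end{equation}
In particular, $PD(U)n=0$ on $\partial\Omega_\ep$ if $v\in H^2(\G)^3$.
\end{lemma}

\begin{proof}
By density we may take $v$ smooth.
Put
\begin{gather*}
j:=MJ=1+\ep^2K/3,\qquad\gamma:=r(I-rW)^{-1}\nabla_\G V,\\
\alpha:=j^{-1}\bigl(Pv+M(J\gamma)\bigr)-\gamma,\qquad
\theta(y,r):=-\int_{-\ep}^r\bigl\{\dv_\G(J\alpha)+V\partial_rJ\bigr\}(y,s)\,ds,
\end{gather*}
and define
\[
U:=(I-rW)\alpha+(V+J^{-1}\theta)n.
\]
Then $\dv U=0$ by \eqref{E:Coord}.
Since $M(J\alpha)=Pv$ and $M(\partial_rJ)=-H$,
\[
\theta(y,\ep)=-2\ep\{\dv_\G(Pv)-HV\}=0=\theta(y,-\ep).
\]
Thus $U$ is admissible.
Also $\partial_r\alpha=-(I-rW)^{-2}\nabla_\G V$, so \eqref{E:Coord} gives \eqref{E:Shear}.

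It remains to check the form \eqref{E:Ext}.
The only term that differentiates $v$ is
\[
\dv_\G\bigl((J/j)Pv\bigr)=v\cdot\nabla_\G(J/j)+(J/j)HV.
\]
Hence $\theta=-\int_{-\ep}^r\{v\cdot\nabla_\G(J/j)+\kappa\}\,ds$, where $\kappa$ does not depend on $v$.
The functions $j$, $M(J\gamma)=\frac12\int_{-1}^1(J\gamma)(y,\ep s)\,ds$, and $\kappa$ are smooth and even in $\ep$.
The integral of $\nabla_\G(J/j)$ over $(-\ep,\ep)$ vanishes because $M(J/j)=1$.
So does that of $\kappa$, because $\theta(y,\ep)=0$.
We may therefore replace the lower limit $-\ep$ by $\ep$, which shows that the coefficients of $\theta$ are even in $\ep$.
Thus
\[
U-\bar v=(I-rW)\alpha-Pv+J^{-1}\theta n
\]
is an affine function of $v(y)$.
Its coefficients are smooth, even in $\ep$, and zero at $r=\ep=0$.
\end{proof}

Because $Z_id=0$, the derivatives of $\mathsf{A}$ and $\mathsf{a}$ along $Z_0,\dots,Z_3$ also vanish where $d=\ep=0$.
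Hence, in $\Omega_\ep$,
\begin{equation}\label{E:Coef}
|\mathsf{A}|+|\mathsf{a}|+\sum_{i=0}^3\bigl(|Z_i\mathsf{A}|+|Z_i\mathsf{a}|\bigr)\leq c\ep,\qquad\|\E v\|_k\leq c\bigl(1+\|v\|_{H^k(\G)}\bigr).
\end{equation}

\begin{lemma}\label{L:Exp}
Let $v$ be admissible at all times, with $v\in L^2(0,T;H^1)$ and $Z_0v\in L^2(0,T;L^2)$.
Put $U=\E v$ and $\ell:=1+|v|+|\nabla_\G v|$.
Then, in $\Omega_\ep$,
\begin{gather}
\bigl|\partial_tU+(U\cdot\nabla)U-\overline{\partial^\bullet v}-\mathsf{A}\overline{Z_0v}\bigr|\leq c\ep(1+|\bar v|)\bar\ell,\label{E:ExpM}\\
\bigl|D(U)-\overline{D_\G(v)}\bigr|\leq c\ep\bar\ell.\label{E:ExpD}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{E:Bar} and \eqref{E:Coef},
\begin{gather*}
|ZU-\overline{\nabla_\G v}|+|Z_0U-(I+\mathsf{A})\overline{Z_0v}|+|Z(U\cdot n-V)|\leq c\ep\bar\ell,\\
|U-\bar v|+|U\cdot n-V|+\ep|\partial_nU|\leq c\ep(1+|\bar v|).
\end{gather*}
With \eqref{E:Mat} this gives \eqref{E:ExpM}.
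It also shows that $PD(U)P$ differs from $\overline{D_\G(v)}$ by at most $c\ep\bar\ell$.
The component $PD(U)n$ is bounded by $c\ep\bar\ell$ in view of \eqref{E:Shear}.
So is $n\cdot D(U)n=-\operatorname{tr}(PD(U)P)$, since $\operatorname{tr}D_\G(v)=0$.
\end{proof}

\section{Stokes operator and energy inequality in the moving domain}\label{S:St}
Let $b:=\E v_*$.
This field is admissible and satisfies the slip condition, and each of its derivatives is bounded uniformly in $\ep$.
Its flow is a volume-preserving diffeomorphism of $\overline{\Omega_\ep(s)}$ onto $\overline{\Omega_\ep(t)}$.
Pushing vector fields forward by this flow therefore maps $\cH(s)$ onto $\cH(t)$ and $\cV(s)$ onto $\cV(t)$; compare \cite{IW}.
The time derivative of the pulled-back field corresponds to
\[
\dot w:=\partial_tw+(b\cdot\nabla)w-(w\cdot\nabla)b.
\]
Thus $\dot w\in\cH$ if $w\in\mathcal{C}(s,t)$ has values in $\cV$.
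For $u=b+w$ we have
\begin{equation}\label{E:N}
\begin{gathered}
\partial_tu+(u\cdot\nabla)u=\dot w+\cN(w),\\
\cN(w):=\partial_tb+(b\cdot\nabla)b+2(w\cdot\nabla)b+(w\cdot\nabla)w.
\end{gathered}
\end{equation}

Let $A:=-\PP\Delta$, with domain consisting of all $w\in\cV\cap H^2$ such that $PD(w)n=0$ on $\partial\Omega_\ep$.
We use the following regularity theorem for a fixed smooth domain \cite{AR,BdV}: if $w\in\cV$, $g\in\cH$, and $2(D(w),D(\varphi))=(g,\varphi)$ for all $\varphi\in\cV$, then $w$ is in the domain of $A$ and $Aw=g$.
The uniform bound below is a variant of \cite[Theorem~2.7]{MiuI}, with the same kind of correction of the vorticity.

\begin{lemma}\label{L:H2}
On the domain of $A$ we have $\|w\|_2\leq c(\|Aw\|_0+\|w\|_1)$.
\end{lemma}

\begin{proof}
On the walls $Z(w\cdot n)=0$, so
\[
\curl w\times n=2PD(w)n-2P(\nabla w)n=2(\nabla n)w.
\]
Put $g:=2n\times(\nabla n)w$ and $h:=\curl w-g$.
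Then $h\times n=0$ on the walls.
It follows that $\curl h\in\cH$, and therefore $\curl h=Aw-\PP\curl g$.
Also $\dv h=-\dv g$.
Lemma~\ref{L:DC} gives $\|h\|_1\leq c(\|Aw\|_0+\|w\|_1)$.
We conclude by \eqref{E:DC} for $w$ with $k=2$.
\end{proof}

\begin{lemma}\label{L:Lin}
Let $\nu>0$, $0\leq s<t\leq T$, $w_s\in\cV(s)$, and $g\in L^2(s,t;L^2)$.
The problem $\dot w+\nu Aw=\PP g$, $w(s)=w_s$, has a unique solution in $\mathcal{C}(s,t)\cap L^2(s,t;H^2)$, and
\begin{equation}\label{E:Lin}
\sup_{[s,t]}\|w\|_1^2+\int_s^t\bigl(\|w\|_2^2+\|\partial_tw\|_0^2\bigr)\,d\tau\leq c\Bigl(\|w_s\|_1^2+\int_s^t\|g\|_0^2\,d\tau\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Transport a basis of $\cV(s)$ by the flow of $b$ and use it in the Galerkin scheme for
\[
(\dot w,\varphi)+2\nu(D(w),D(\varphi))=(g,\varphi).
\]
Both $w$ and $\dot w$ lie in the Galerkin space.
By \eqref{E:Korn}, $Q:=\frac12\|w\|_0^2+\nu\|D(w)\|_0^2$ is comparable to $\|w\|_1^2$.
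The transport theorem and the bounds on $\nabla b$ and $\nabla^2b$ give
\[
|Q'-(\dot w,w)-2\nu(D(w),D(\dot w))|\leq c\|w\|_1^2.
\]
Testing with $\dot w+w$, we find $Q'+\frac12\|\dot w\|_0^2\leq c(Q+\|g\|_0^2)$.
Gronwall's inequality and weak compactness produce a solution with the asserted bounds on $\|w\|_1$ and $\|\partial_tw\|_0$.
The regularity theorem and Lemma~\ref{L:H2}, applied at almost every time, give the $H^2$-bound.
Continuity in $H^1$ follows by interpolation after pulling back.
Testing with $w$ proves uniqueness.
\end{proof}

\begin{lemma}\label{L:Rel}
Let $\nu\geq0$ and let $u$ be a Leray--Hopf solution.
If \eqref{E:Rel} holds on $[s,t]$ for one admissible $U\in\mathcal{C}(s,t)$, then it holds for all of them.
Moreover, for fixed $\nu$,
\begin{equation}\label{E:En}
\sup_{[0,T]}\|u\|_0^2+\nu\int_0^T\|u\|_1^2\,dt\leq c(1+\|u_0\|_0^2).
\end{equation}
\end{lemma}

\begin{proof}
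With $D_t:=\partial_t+u\cdot\nabla$, inequality \eqref{E:Rel} reads
\[
\Bigl[\frac12\|z\|_0^2\Bigr]_s^t\leq-\int_s^t\{(D_tU,z)+2\nu(D(u),D(z))\}\,d\tau.
\]
Let $U+\varphi$ be another admissible field in $\mathcal{C}(s,t)$.
As $u$ is admissible, the transport theorem gives
\[
\frac{d}{dt}(U,\varphi)=(D_tU,\varphi)+(U,D_t\varphi),\qquad\frac12\frac{d}{dt}\|\varphi\|_0^2=(D_t\varphi,\varphi).
\]
The first identity and \eqref{E:Weak} yield
\[
\bigl[(z,\varphi)\bigr]_s^t=\int_s^t\{(z,D_t\varphi)-(D_tU,\varphi)-2\nu(D(u),D(\varphi))\}\,d\tau.
\]
Expanding $\frac12\|z-\varphi\|_0^2$ now proves the inequality for $U+\varphi$.

For $U=b$ the slip condition gives $|\cR_b(z)|\leq c\|z\|_0$.
Then \eqref{E:En} follows from Gronwall's inequality and \eqref{E:Korn}.
\end{proof}

\section{Relation between the bulk and surface equations}\label{S:Cons}
We first pass from the bulk to the surface.

\begin{lemma}\label{L:Comp}
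Fix $\nu\geq0$.
Let $u^\ep$, $\ep\to0$, be a sequence of Leray--Hopf solutions such that $\sup_{[0,T]}\|u^\ep\|_0^2+\int_0^T\|u^\ep\|_1^2\,dt$ is bounded and $Mu^\ep(0)\to v_0$ weakly in $L^2$.
Then a subsequence of $v^\ep:=Mu^\ep$ converges to a weak solution $v$ to \eqref{E:Lim}.
The convergence is weak in $L^2(\G(t))$ for every $t$, weak in $L^2(0,T;H^1)$, and strong in $L^2(0,T;L^2)$.
\end{lemma}

\begin{proof}
By \eqref{E:AveB}, $v^\ep$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.
For a smooth solenoidal $\xi$ we use
\begin{equation}\label{E:Test}
\varphi:=\E(v_*+\xi)-\E v_*=\bar\xi+\mathsf{A}\bar\xi\in\cV
\end{equation}
in \eqref{E:Weak}.
By \eqref{E:Bar}, \eqref{E:Coef}, and \eqref{E:ExpD}, the differences $\varphi-\bar\xi$, $Z_i\varphi-\overline{Z_i\xi}$, and $D(\varphi)-\overline{D_\G(\xi)}$ are uniformly $O(\ep)$.
Also $\partial_n\varphi$ is bounded.
By \eqref{E:Po} and \eqref{E:Zero},
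\[
\|u^\ep-\overline{v^\ep}\|_0+\|u^\ep\cdot n-V\|_0\leq c\ep(1+\|u^\ep\|_1).
\]
Using \eqref{E:Mat}, \eqref{E:AveD}, and $J=1+O(\ep)$, we obtain, uniformly in $t$,
\begin{equation}\label{E:Approx}
\bigl[(v^\ep,\xi)_\G\bigr]_0^t=\int_0^t\bigl\{(v^\ep,Z_0\xi+(v^\ep\cdot\nabla_\G)\xi)_\G-2\nu(D_\G(v^\ep),D_\G(\xi))_\G\bigr\}\,d\tau+O(\ep).
\end{equation}
The integrand is bounded in $L^2(0,T)$.

Let $\xi$ range over the solenoidal parts of the polynomial vector fields with rational coefficients.
At each time these are dense among the solenoidal fields.
By \eqref{E:Approx} and the Arzel\`a--Ascoli theorem, $(v^\ep,\xi)_\G$ converges uniformly in $t$ for all these $\xi$ along one subsequence.
Since $u^\ep-b$ is orthogonal to gradients, \eqref{E:Grad} gives
\[
(v^\ep-v_*,\nabla_\G\eta+\mu n)_\G=O(\ep)
\]
for smooth $\eta$ and $\mu$ and every $t$.
By \eqref{E:Helm}, $v^\ep(t)$ thus converges weakly for every $t$.
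The limit $v$ is admissible and weakly continuous.

The convergence is strong in $H^{-1}(\G(t))$ for every $t$, and hence in $L^2(0,T;H^{-1})$ by dominated convergence.
Interpolation with the $L^2(0,T;H^1)$-bound makes it strong in $L^2(0,T;L^2)$.
We can now let $\ep\to0$ in \eqref{E:Approx} for any smooth solenoidal $\xi$.
\end{proof}

The next lemma goes in the opposite direction.
Its constant involves only the $L^2$-norm of $v$.

\begin{lemma}\label{L:Res}
Let $\nu>0$.
Let $v$ be a weak solution to \eqref{E:Lim} with $v\in L^2(0,T;H^2)$, $Z_0v\in L^2(0,T;L^2)$, and $\sup_t\|v\|_{L^2(\G)}\leq R$.
Put $U=\E v$ and $m:=1+\|v\|_{H^1(\G)}$.
Then for a.a.\ $t$ and all $\varphi\in\cV$,
\begin{equation}\label{E:Res}
|\cR_U(\varphi)|\leq C_R\,\ep\,m\bigl(\|\varphi\|_1+\bigl\|\,|\bar v|\varphi\bigr\|_0\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:WeakLim} and the transport theorem, for a.a.\ $t$ we have
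\begin{equation}\label{E:Point}
(\partial^\bullet v,\xi)_\G+2\nu(D_\G(v),D_\G(\xi))_\G=0\quad\text{for all solenoidal }\xi\in H^1(\G)^3.
\end{equation}
Differentiating $v\cdot n=V$ gives
\begin{equation}\label{E:Normal}
n\cdot Z_0v=Z_0V-v\cdot Z_0n,\qquad n\cdot\partial^\bullet v=\partial^\bullet V-v\cdot\partial^\bullet n.
\end{equation}
The right-hand sides are polynomials in $v$ of degree at most two with smooth coefficients.
Since $\|v\|_{L^4(\G)}^2\leq C_Rm$, their $L^2(\G)$-norms are at most $C_Rm$.

We claim that, with $H^{-1}$ the dual of the full space $H^1(\G)^3$,
\begin{equation}\label{E:Hm}
\|Z_0v\|_{H^{-1}}+\|\partial^\bullet v\|_{H^{-1}}\leq C_Rm.
\end{equation}
Integration by parts and $\dv_\G(Pv)=HV$ give $\|(v\cdot\nabla_\G)v\|_{H^{-1}}\leq C_Rm$.
It therefore suffices to test $Z_0v$ against the three parts of \eqref{E:Helm}.
For the solenoidal part we use \eqref{E:Point}, and for the normal part \eqref{E:Normal}.
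For the gradient part, extend $\eta$ in time by $Z_0\eta=0$.
The commutator $[Z_0,Z_i]$ is a smooth spatial vector field tangent to $\G$, so $|Z_0\nabla_\G\eta|\leq c|\nabla_\G\eta|$.
Differentiating $(v-v_*,\nabla_\G\eta)_\G=0$ in time then gives $|(Z_0v,\nabla_\G\eta)_\G|\leq C_R\|\nabla_\G\eta\|_{L^2(\G)}$.
This proves \eqref{E:Hm}.

Given $\varphi\in\cV$, put $\xi:=M(J(I-dW)^{-1}P\varphi)$.
By \eqref{E:Bar}, $(\xi,\nabla_\G\eta)_\G=(\varphi,\nabla\bar\eta)=0$ for all $\eta$.
Hence $\xi$ is solenoidal.
Write
\[
M(J\varphi)=\xi+\xi'+\mu n,\qquad\mu:=M(J\varphi\cdot n).
\]
From \eqref{E:AveB}, \eqref{E:Zero}, and \eqref{E:Coef} we get
\begin{equation}\label{E:Small}
\|\xi'\|_{H^1(\G)}+\|\mu\|_{L^2(\G)}+\|M(J\mathsf{A}^T\varphi)\|_{H^1(\G)}\leq c\ep\|\varphi\|_1.
\end{equation}
Let $\simeq$ denote equality up to a term bounded by the right-hand side of \eqref{E:Res}.
By \eqref{E:ExpM} and \eqref{E:Normal}--\eqref{E:Small},
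\begin{align*}
(\partial_tU+(U\cdot\nabla)U,\varphi)&\simeq(\partial^\bullet v,\xi+\xi'+\mu n)_\G+(Z_0v,M(J\mathsf{A}^T\varphi))_\G\\
&\simeq(\partial^\bullet v,\xi)_\G.
\end{align*}
By \eqref{E:ExpD}, \eqref{E:AveD}, $|ZJ|\leq c\ep$, $D_\G(\mu n)=-\mu W$, and \eqref{E:Small},
\begin{align*}
(D(U),D(\varphi))&\simeq(D_\G(v),M(JZ\varphi))_\G\simeq(D_\G(v),\nabla_\G M(J\varphi))_\G\\
&=(D_\G(v),D_\G(\xi)+D_\G(\xi')-\mu W)_\G\simeq(D_\G(v),D_\G(\xi))_\G.
\end{align*}
Now \eqref{E:Point} gives $\cR_U(\varphi)\simeq0$.
\end{proof}

\section{Regularity and thin-film limit for the Navier--Stokes equations}\label{S:NS}
In this section $\nu>0$ is fixed.

\begin{proof}[Proof of Theorem~\ref{T:Reg}]
By \eqref{E:N}, $u=b+w$ is a strong solution exactly when
\begin{equation}\label{E:Abs}
\dot w+\nu Aw=\PP(\nu\Delta b-\cN(w)).
\end{equation}
The three-dimensional Sobolev inequalities give $\|(w\cdot\nabla)w'\|_0\leq c\|w\|_1\|w'\|_1^{1/2}\|w'\|_2^{1/2}$.
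By Lemma~\ref{L:Lin} and the contraction principle, \eqref{E:Abs} has a local solution from any time $s<T$ and any datum in $\cV(s)$.
It can be continued as long as $Y:=1+\|w\|_1^2$ is bounded.

Suppose that $\|w(s)\|_0\leq R'$, and let $C$ denote constants depending on $R'$.
The energy estimate \eqref{E:En}, started at $s$, gives $\|w\|_0\leq C$ and $\int_s^tY\,d\tau\leq C$ during the life of the solution.
Let $\sigma\in(0,1]$.
As long as $\ep^2Y\leq\sigma^2$, two applications of \eqref{E:Key} show that
\begin{align*}
\|(w\cdot\nabla)w\|_0^2&\leq c\bigl(\|w\|_0+\ep\|w\|_1\bigr)\|w\|_1\bigl(\|w\|_1+\ep\|w\|_2\bigr)\|w\|_2\\
&\leq CY\|w\|_2+C\sigma\|w\|_2^2.
\end{align*}
We insert this in \eqref{E:Lin}, fix $\sigma$ small in terms of $R'$, and use Young's inequality.
The result is
\[
Y(t)+\frac12\int_s^t\bigl(\|w\|_2^2+\|\partial_tw\|_0^2\bigr)\,d\tau\leq CY(s)+C\int_s^tY^2\,d\tau.
\]
Since $\int_s^tY\,d\tau\leq C$, Gronwall's inequality bounds the left-hand side by $C_*Y(s)$, where $C_*\geq1$ depends only on $R'$.
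If
\begin{equation}\label{E:Start}
2C_*\ep^2Y(s)\leq\sigma^2,
\end{equation}
then $\ep^2Y$ never reaches $\sigma^2$.
The solution therefore exists on $[s,T]$.

Call this solution $U$.
Let $u$ be a Leray--Hopf solution with $u(s)=U(s)$ for which \eqref{E:Rel} holds from time $s$.
We have $\cR_U=0$ and $|((z\cdot\nabla)U,z)|\leq c\|U\|_2\|z\|_1\|z\|_0$.
Lemma~\ref{L:Rel}, \eqref{E:Korn}, and Gronwall's inequality give $u=U$ on $[s,T]$.

The choice $s=0$ proves (a).
For (b), \eqref{E:En} gives $\sup_t\|u-b\|_0\leq R'$ and $\int_0^TY\,dt\leq R'$ with $R'$ depending only on $R$.
If $C_R$ is large and $C_R\delta_R^2<T$, Chebyshev's inequality shows that \eqref{E:Start} holds for a set of $s\in(0,C_R\ep^2)$ of positive measure.
We start from such an $s$ at which \eqref{E:Rel} is valid.
\end{proof}

The next lemma is essentially contained in \cite{ORZ}.
Appendix~\ref{S:App} gives a proof for our notion of solution.

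\begin{lemma}\label{L:Uni}
The difference $a=v_1-v_2$ of two weak solutions to \eqref{E:Lim} with $\nu>0$ satisfies
\[
\sup_{[0,T]}\|a\|_{L^2(\G)}^2+\int_0^T\|a\|_{H^1(\G)}^2\,dt\leq C\|a(0)\|_{L^2(\G(0))}^2,
\]
where $C$ depends on the solutions only through a bound for $\int_0^T\|v_2\|_{L^4(\G)}^4\,dt$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:NS}]
Let $\|v_0\|_{L^2}\leq R$ and assume first that $v_0\in H^1$.
By \eqref{E:Coef}, Theorem~\ref{T:Reg}(a) applies to the data $\E v_0$ for small $\ep$.
Lemma~\ref{L:Comp} then yields a weak solution $v$.
The bounds \eqref{E:En} and \eqref{E:Strong} pass to $v$ through \eqref{E:AveD} and \eqref{E:AveB}.
Thus $v\in L^2(0,T;H^2)$, $Z_0v\in L^2(0,T;L^2)$, and
\begin{equation}\label{E:Env}
\sup_{[0,T]}\|v\|_{L^2(\G)}^2+\int_0^T\|v\|_{H^1(\G)}^2\,dt\leq C_R.
\end{equation}
A general $v_0$ is an $L^2$-limit of smooth admissible data.
By \eqref{E:LadyG}, \eqref{E:Env}, and Lemma~\ref{L:Uni}, the corresponding solutions converge in $C([0,T];L^2)\cap L^2(0,T;H^1)$ to a weak solution, and this solution is unique.

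Part (a) now follows from \eqref{E:En}, Lemma~\ref{L:Comp}, uniqueness, and \eqref{E:Po}.

For (b), the same approximation allows us to assume that $v_0\in H^1$.
Then $U=\E v\in\mathcal{C}(0,T)$, and \eqref{E:Rel} holds for $z=u^\ep-U$.
Let $m$ be as in Lemma~\ref{L:Res} and put $\Theta:=\|(1+|\bar v|)z\|_0$.
The product estimate \eqref{E:Prod} gives
\[
\Theta^2\leq C_Rm\|z\|_0\|z\|_1.
\]
Integrating by parts, we get $|((z\cdot\nabla)U,z)|=|((z\cdot\nabla)z,U)|\leq c\Theta\|z\|_1$.
By Lemma~\ref{L:Res} and Young's inequality, for every $\sigma>0$,
\begin{align*}
|((z\cdot\nabla)U,z)|+|\cR_U(z)|&\leq C_R\bigl(\Theta\|z\|_1+\ep m\|z\|_1+\ep m\Theta\bigr)\\
&\leq\sigma\|z\|_1^2+C_{R,\sigma}\,m^2\bigl(\|z\|_0^2+\ep^2\bigr).
\end{align*}
For small $\sigma$ the first term is absorbed by means of \eqref{E:Korn}.
Since $\int_0^Tm^2\,dt\leq C_R$, Gronwall's inequality gives \eqref{E:Rate}.
The bound for $Mu^\ep-v$ follows from \eqref{E:AveB}, \eqref{E:Coef}, and $M\E v-v=(M\mathsf{A})v+M\mathsf{a}$.

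For (c), the slip condition for $U$ gives $\cR_U(\varphi)=(F,\varphi)$, where
\[
F:=\partial_tU+(U\cdot\nabla)U-\nu\Delta U.
\]
This field is smooth in $(x,t,\ep)$ and even in $\ep$.
Hence $F=\bar F_0+d\bar F_1+O(\ep^2)$ in $\Omega_\ep$, with smooth surface fields $F_0$ and $F_1$ independent of $\ep$.
Using \eqref{E:Test} in \eqref{E:Res} and letting $\ep\to0$, we see that $F_0$ is orthogonal to all solenoidal fields.
Thus $F_0=\nabla_\G\eta+\mu n$, and \eqref{E:Grad} gives
\[
F=\nabla(\bar\eta+d\bar\mu)+d\bar F_2+O(\ep^2)
\]
with $F_2$ bounded.
For $\varphi\in\cV$ the gradient does not contribute to $(F,\varphi)$.
Moreover, $(d\bar F_2,\varphi)=(F_2,M(Jd\varphi))_\G$.
Since $Md=0$,
\[
M(Jd\varphi)=M\bigl(d(\varphi-\overline{M\varphi})\bigr)+M\bigl((J-1)d\varphi\bigr).
\]
By \eqref{E:Po} we conclude that $|\cR_U(\varphi)|\leq C\ep^2\|\varphi\|_1$.
The argument for (b) now gives \eqref{E:Rate} with $\ep^4$.
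Finally, evenness in $\ep$ and $Md=0$ show that $M\mathsf{A}$ and $M\mathsf{a}$ are $O(\ep^2)$ in $C^1(\G)$.
This gives the bound for $Mu^\ep-v$.
\end{proof}

\section{Regularity and thin-film limit for the Euler equations}\label{S:Eu}
Constants in this section do not depend on $\nu$.
Local existence for fixed $\ep$ is proved in Appendix~\ref{S:App}.

\begin{lemma}\label{L:Loc}
Let $\nu=0$ and $s\in[0,T)$, and let $u_s\in H^3(\Omega_\ep(s))^3$ be admissible.
Then \eqref{E:Bulk} has a unique solution with $u(s)=u_s$ on $[s,\min\{s+\tau,T\}]$ such that $u$ is continuous in $H^3$ and $\partial_tu$ is bounded in $H^2$.
Here $\tau>0$ depends only on $\ep$, the moving surface, and a bound for $\|u_s\|_3$.
\end{lemma}

\begin{lemma}\label{L:Apr}
Let $u$ be a solution of this class on $[0,T']\subset[0,T]$ with $\|u_0\|_3\leq R$, and put $X:=1+\|u\|_3$.
If
\begin{equation}\label{E:Boot}
\ep^{1/4}X^2\leq1\quad\text{on }[0,T'],
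\end{equation}
then $X\leq C_R$ on $[0,T']$, with $C_R$ independent of $\ep$ and $T'$.
\end{lemma}

\begin{proof}
Let $D_t:=\partial_t+u\cdot\nabla$.
The flow of $u$ is Lipschitz, preserves volume, and follows the domain.
Hence $\frac{d}{dt}|f|_p\leq|D_tf|_p$ for $1\leq p\leq\infty$, where differential inequalities are understood in integrated form.
By \eqref{E:En}, $\|u\|_0\leq C_R$.
Put
\begin{gather*}
\omega:=\curl u,\qquad\zeta:=\omega\cdot n,\qquad\phi:=D_td=u\cdot n-V,\\
\Lambda:=1+|u|_\infty+|Zu|_\infty,\qquad G:=2+|Z\zeta|_4.
\end{gather*}

\emph{Step 1: the normal vorticity.}
Lemma~\ref{L:Ave} gives $|\nabla u|_\infty+|\nabla^2u|_4\leq cX$.
Both $\phi$ and $Z\phi$ vanish on the walls.
By \eqref{E:Zero}, \eqref{E:Agmon}, and \eqref{E:Key},
\begin{equation}\label{E:Phi}
|\phi|_\infty+|\nabla\phi|_\infty+|\nabla Z\phi|_4\leq c\ep^{1/4}X.
\end{equation}
Since $|Z_i\partial_j\phi-\partial_jZ_i\phi|\leq c|\nabla\phi|$, the same bound holds for $|Z\nabla\phi|_4$.
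The vorticity equation $D_t\omega=(\omega\cdot\nabla)u$ says that $D_t$ commutes with $\omega\cdot\nabla$.
Applying this to $d$, we obtain Ertel's identity
\[
D_t\zeta=\omega\cdot\nabla\phi.
\]
By \eqref{E:Boot} and \eqref{E:Phi}, $|D_t\zeta|_\infty+|ZD_t\zeta|_4\leq c\ep^{1/4}X^2\leq c$.
In particular, $|\zeta|_\infty\leq C_R$.

For $i=1,2,3$ we have $[D_t,Z_i]=B_i\cdot\nabla$, where $B_i:=D_t(P\mathbf{e}_i)-Z_iu$ and $\mathbf{e}_i$ is the $i$-th coordinate vector.
Here $|B_i|\leq c\Lambda$ and $B_i\cdot n=[D_t,Z_i]d=-Z_i\phi$.
Therefore
\[
D_tZ_i\zeta=Z_iD_t\zeta+B_i\cdot Z\zeta-(Z_i\phi)\partial_n\zeta.
\]
The last term has $L^4$-norm at most $c\ep^{1/4}X^2\leq c$.
It follows that
\begin{equation}\label{E:G}
G'\leq c\Lambda G,\qquad G(0)\leq C_R.
\end{equation}

\emph{Step 2: the tangential derivatives.}
Let $h:=Mu$.
By \eqref{E:AveD} and \eqref{E:AveB},
\begin{equation}\label{E:h}
\|\nabla_\G h-M(Zu)\|_{W^{1,4}(\G)}\leq c\ep X\leq c.
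\end{equation}
By \eqref{E:Split}, $Z\cdot u=-\partial_n\phi$ and $n\cdot(Z\times u)=\zeta$.
As $M\partial_n\phi=0$, \eqref{E:h} shows that $\dv_\G h$ and $\curl_\G h-M\zeta$ are bounded by $c$ in $W^{1,4}(\G)$, and hence in $L^\infty(\G)$.
The normal component $h\cdot n=V+M\phi$ is bounded by $c$ in $W^{1,\infty}(\G)$.
Also
\[
\dv_\G(Ph)=\dv_\G h+H\,h\cdot n,\qquad\curl_\G(Ph)=\curl_\G h.
\]
Thus \eqref{E:Log}, applied to $Ph$, gives $\|h\|_{W^{1,\infty}(\G)}\leq C_R\log G$.
By \eqref{E:Agmon}, the residual parts $u-\overline{Mu}$ and $Zu-\overline{M(Zu)}$ are at most $c\ep^{1/4}X\leq c$ in $L^\infty$.
With \eqref{E:h} we conclude that $\Lambda\leq C_R\log G$.
Then \eqref{E:G} gives $G'\leq C_RG\log G$, so $G+\Lambda\leq C_R$.

\emph{Step 3: the Lipschitz bound.}
By \eqref{E:Split}, $|\partial_nu|\leq|\omega|+c\Lambda$.
Hence
\[
|D_t\omega|=|(\omega\cdot Z)u+\zeta\partial_nu|\leq C_R(1+|\omega|).
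\]
It follows that $|\omega|_\infty\leq C_R$, and then $|\nabla u|_\infty\leq C_R$.

\emph{Step 4: higher derivatives.}
Lemma~\ref{L:DC} for $u-b$ gives $\|u\|_{k+1}\leq C_R+c\|\omega\|_k$ for $k=1,2$.
Differentiating the vorticity equation, we get
\[
|D_t\nabla\omega|\leq c|\nabla u||\nabla^2u|,\qquad|D_t\nabla^2\omega|\leq c\bigl(|\nabla u||\nabla^3u|+|\nabla^2u|^2\bigr).
\]
The first inequality and Step~3 yield $\frac{d}{dt}\|\omega\|_1\leq C_R(1+\|\omega\|_1)$, so $\|u\|_2\leq C_R$.
Now \eqref{E:Key} and \eqref{E:Boot} show that
\[
|\nabla^2u|_4^2\leq c\bigl(\|u\|_2+\ep X\bigr)X\leq C_RX.
\]
Therefore $\frac{d}{dt}\|\omega\|_2\leq C_R(1+\|\omega\|_2)$, and $X\leq C_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Eu}]
Let $C_*\geq1+R$ be a constant as in Lemma~\ref{L:Apr}, and choose $\delta_R\leq\ep_0$ with $2\delta_R^{1/4}C_*^2\leq1$.
For $\ep\leq\delta_R$, the continuous function $\ep^{1/4}X^2$ starts at or below $1/2$.
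By Lemma~\ref{L:Apr} it cannot reach $1$.
Thus $X\leq C_*$ during the life of the solution, and Lemma~\ref{L:Loc} continues the solution to time $T$.
The equation $\dot w=-\PP\cN(w)$ for $w=u-b$ bounds $\|\partial_tu\|_0$.
This proves (a).

Next apply (a) to the data $\E v_0$ and use Lemma~\ref{L:Comp}, \eqref{E:AveD}, and \eqref{E:AveB}.
We obtain a solution $v$ to \eqref{E:Lim} with $\nu=0$ such that
\begin{equation}\label{E:vB}
\|v\|_{H^3(\G)}+\|Z_0v\|_{L^2(\G)}+\|\partial^\bullet v\|_{L^2(\G)}\leq C_R\quad\text{for a.a. }t.
\end{equation}

We now prove (c) for any solution $v$ that satisfies \eqref{E:vB}.
The field $\partial^\bullet v$ is orthogonal to the solenoidal fields, so $\partial^\bullet v=\nabla_\G\eta+\mu n$ with $\|\nabla_\G\eta\|_{L^2(\G)}\leq C_R$.
By \eqref{E:Normal}, $\|\mu\|_{H^1(\G)}\leq C_R$.
For $U=\E v$, formulas \eqref{E:Grad}, \eqref{E:Coef}, and \eqref{E:ExpM} give
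\[
\|\partial_tU+(U\cdot\nabla)U-\nabla(\bar\eta+d\bar\mu)\|_0\leq C_R\ep.
\]
Moreover, $\|U\|_2+|\nabla U|_\infty\leq C_R$.
Since $U$ satisfies the slip condition, $2(D(U),D(\varphi))=-(\Delta U,\varphi)$ for $\varphi\in\cV$.
Hence, for every $\nu\geq0$,
\[
|\cR_U(\varphi)|\leq C_R(\ep+\nu)\|\varphi\|_0,\qquad\varphi\in\cV.
\]
Lemma~\ref{L:Rel} and Gronwall's inequality give $\|u-U\|_0\leq C_R(\|u_0-U(0)\|_0+\ep+\nu)$.
As $\|U-\bar v\|_0\leq C_R\ep$, this is \eqref{E:RateEu}.

Finally, any solution in the class of (b) satisfies \eqref{E:vB} with some constant.
Two such solutions with the same datum are thus both within $O(\ep)$ of the Euler solution starting from $\E v_0$.
Letting $\ep\to0$ shows that they coincide.
\end{proof}

\appendix
\section{Proofs of auxiliary lemmas}\label{S:App}

\begin{proof}[Proof of Lemma~\ref{L:Uni}]
The field $a$ is solenoidal.
By \eqref{E:WeakLim},
\begin{equation}\label{E:Diff}
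\frac{d}{dt}(a,\xi)_\G=(a,Z_0\xi+(v_1\cdot\nabla_\G)\xi)_\G+(v_2,(a\cdot\nabla_\G)\xi)_\G-2\nu(D_\G(a),D_\G(\xi))_\G.
\end{equation}
The flow of $v_*$ preserves area, so pulling back by it preserves solenoidal fields.
Denote the pull-back by a hat, and let $S^k$ be the space of solenoidal $H^k$-fields on $\G(0)$.
Then $(a,\xi)_{\G(t)}=(L(t)\hat a,\hat\xi)_{\G(0)}$ for a smooth family of uniformly positive self-adjoint operators $L(t)$ on $S^0$.
By \eqref{E:LadyG} and \eqref{E:Diff}, $(L\hat a)'\in L^2(0,T;(S^1)^*)$.

Reflect $L$ and $\hat a$ evenly at $t=0$ and $t=T$, and let the subscript $\delta$ denote mollification in time.
Friedrichs' commutator lemma gives $(L\hat a_\delta)'-((L\hat a)')_\delta\to0$ in $L^2(0,T;S^0)$.
Hence $\hat a_\delta$ converges in $C([0,T];S^0)$, and
\[
(L\hat a,\hat a)'=2\langle(L\hat a)',\hat a\rangle-(L'\hat a,\hat a).
\]
This justifies the choice $\xi=a$ in \eqref{E:Diff}.
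Since $v_1$ is admissible, we obtain
\begin{align*}
\frac12\frac{d}{dt}\|a\|_{L^2(\G)}^2+2\nu\|D_\G(a)\|_{L^2(\G)}^2&=(v_2,(a\cdot\nabla_\G)a)_\G\\
&\leq c\|v_2\|_{L^4(\G)}\|a\|_{L^2(\G)}^{1/2}\|a\|_{H^1(\G)}^{3/2}.
\end{align*}
The lemma follows from \eqref{E:LadyG} and the inequalities of Young and Gronwall.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Loc}]
We adapt the classical argument for a fixed domain, which rests on the pressure estimate of \cite{BB,Tem}.
Constants may depend on $\ep$.

For $w,w'\in\cV\cap H^3$ we have $(I-\PP)(w\cdot\nabla)w'=\nabla p$, where
\[
\Delta p=\sum_{i,j}\partial_iw_j\,\partial_jw_i'\quad\text{in }\Omega_\ep,\qquad\partial_np=-w\cdot(\nabla n)w'\quad\text{on }\partial\Omega_\ep.
\]
This problem is symmetric in $w$ and $w'$, and its data belong to $H^2(\Omega_\ep)$ and $H^{5/2}(\partial\Omega_\ep)$.
Hence $\Pi(w):=(I-\PP)\cN(w)$ satisfies
\begin{gather*}
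\|\Pi(w)\|_3\leq c(1+\|w\|_3^2),\\
\|\Pi(w)-\Pi(w')\|_0\leq c(1+\|w\|_3+\|w'\|_3)\|w-w'\|_0.
\end{gather*}
For the second bound, symmetry lets us write the quadratic part of the difference as $(I-\PP)((w-w')\cdot\nabla)(w+w')$.

Consider the set of $w\in C([s,s+\tau];L^2)$ with values in $\cH$ and $\sup_t\|w\|_3\leq\rho$, where the interval is cut off at $T$.
It is complete in the metric of $C([s,s+\tau];L^2)$.
For such $w$ put $u=b+w$ and $D_t=\partial_t+u\cdot\nabla$, and solve
\[
D_t\tilde u=\Pi(w),\qquad\tilde u(s)=u_s
\]
along the flow of $u$.
No boundary condition is needed, since $u$ is admissible.
The standard transport estimates give $\tilde u\in C([s,s+\tau];H^3)$ and
\[
\sup_t\|\tilde u\|_3\leq e^{c(1+\rho)\tau}\bigl(\|u_s\|_3+c(1+\rho^2)\tau\bigr).
\]
For two fields $w_1$ and $w_2$ in the set they also give
\[
\sup_t\|\tilde u_1-\tilde u_2\|_0\leq c\tau\bigl(1+\rho+\sup_t\|\tilde u_1\|_3\bigr)\sup_t\|w_1-w_2\|_0.
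\]
Take $\rho$ to be a large multiple of $1+\|u_s\|_3$, and then take $\tau$ small.
Since $\PP$ is bounded on $H^3$, the map $w\mapsto\PP(\tilde u-b)$ is a contraction of the set into itself.
Let $w$ be its fixed point.

After pulling back by the flow of $b$, $\PP$ is the projection onto a fixed subspace with respect to a smoothly varying inner product.
It is thus smooth in $t$, so $\dot w$ exists and is bounded in $\cH$.
The field $h:=\tilde u-u$ is orthogonal to $\cH$, whereas \eqref{E:N} gives
\[
D_th=-\dot w-\PP\cN(w)\in\cH.
\]
Thus $\|h\|_0$ is constant, and $h=0$ because $h(s)=0$.
Consequently $D_tu=\Pi(w)$ is a gradient, and $u=\tilde u$ is a solution with the stated regularity.
Uniqueness follows from \eqref{E:Rel}, with one of the two solutions as $U$.
\end{proof}

\end{document}
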